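\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks[1]

\title{Optimal Second-Order Covariance Bounds and\\
Improved Correlated Sampling on the Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the normalized covariance bound of \citet{CC} by a second-order
term, and we determine how large that term can be.
Let $X$ be the indicator vector of a random $m$-subset of $\{1,\ldots,d\}$,
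drawn with probability proportional to a product of positive weights.
Write $\Sigma=\operatorname{Cov}(X)$, $v_i=\Sigma_{ii}$ and $V=\sum_iv_i$,
and let $\kappa$ be the largest number for which
\[
 y^\top\Sigma^\dagger y\le\sum_{i=1}^d\Bigl(\frac1{v_i}-\kappa\Bigr)y_i^2
 \qquad\text{whenever }\sum_{i=1}^dy_i=0.
\]
The bound $\Sigma\succeq\diag(v)-vv^\top/V$, conjectured by \citet{AHM} and
proved by Cesari and Colomboni, says that $\kappa\ge0$.
Our main result is that
\[
 \frac1{V+2}\le\kappa\le\frac1V
\]
once $V$ exceeds an absolute constant.
Uniform laws attain the upper end, and the lower end is approached at every
large integer value of $V$.
Over the whole range $V>0$, the best lower bound for $\kappa$ has order
$(V-\frac12)_+/V^2$. Thus a gain depending only on $V$ exists exactly when
$V>\frac12$.
Sharper eigenvalue and effective-resistance bounds follow.
We also lower the stretch of correlated sampling from $6$ to $4+\sqrt2$ on the
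hypersimplex, and from $12$ to $7+2\sqrt2$ on its at-most variant.
\end{abstract}

\section{Introduction}

\subsection{Fixed-rank external fields and their variance}

Fix integers $1\le m\le d-1$ and weights $w\in(0,\infty)^d$.
The rank-$m$ external-field law, also called rejective or conditional Poisson
sampling, is
\begin{equation}\label{eq:law}
 \mathbb P(\mathsf S=S)=\frac{\prod_{i\in S}w_i}{e_m(w)},
 \qquad S\subseteq[d]\coloneqq\{1,\ldots,d\},\quad|S|=m,
\end{equation}
where $e_m$ denotes an elementary symmetric polynomial.
Let $X$ be the indicator vector of $\mathsf S$, and put
\[
 p_i=\E X_i,\quad q_i=1-p_i,\quad v_i=p_iq_i,\quad V=\sum_iv_i,\quad
 \Sigma=\operatorname{Cov}(X),\quad D=\diag(v).
\]
The numbers $c_{ij}=-\Sigma_{ij}$, $i\ne j$, are positive, and $\Sigma$
annihilates the all-ones vector $\1$.
So $\Sigma$ is the Laplacian of a weighted complete graph with degrees $v_i$.
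In particular, its kernel is spanned by $\1$, and $v_i\le V/2$.
We write $\Sigma^\dagger$ for the pseudoinverse and $\be_i$ for the standard
basis vectors.

For a positive vector $b$, define
\[
 P_b=\diag(b)-\frac{bb^\top}{\1^\top b},
 \qquad\text{so that}\qquad
 z^\top P_bz=\min_{x\in\mathbb R}\sum_ib_i(z_i-x)^2 .
\]
The matrix $P_b$ increases with $b$ in the semidefinite order.
The approximation $\Sigma\approx P_v$ for large $V$ goes back to \citet{Hajek}.
\citet[Conjecture~3]{AHM} conjectured the inequality $\Sigma\succeq P_v$, and
\citet[Theorem~1.1]{CC} proved it.

\subsection{A second-order covariance theorem}

Cesari and Colomboni also showed that $\Sigma\succeq cP_v$ fails in general for
every constant $c>1$.
A stronger bound must therefore enlarge $v_i$ by a factor that depends on the
law. We measure the available room by
\begin{equation}\label{eq:kappa}
 \kappa\coloneqq\min_{\substack{\1^\top y=0\\ \|y\|_2=1}}
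 y^\top\bigl(D^{-1}-\Sigma^\dagger\bigr)y .
\end{equation}
For $0\le\theta<1/\max_iv_i$, Lemma~\ref{lem:equivalence} gives
\begin{equation}\label{eq:equivalence}
 \kappa\ge\theta
 \quad\Longleftrightarrow\quad
 \Sigma\succeq P_b\ \text{ with }\ b_i=\frac{v_i}{1-\theta v_i}.
\end{equation}
The theorem of \citet{CC} is the case $\theta=0$.
Their strictness argument gives $\kappa>0$ for each fixed law, without a
quantitative bound.

\begin{theorem}[Second-order covariance bound]\label{thm:main}
There are absolute constants $V_0$ and $c>0$ such that every law
\eqref{eq:law} has the following properties.
\begin{enumerate}
\item[(i)] If $V\ge V_0$, then $\kappa\ge1/(V+2)$. Equivalently,
\[
 \Sigma\succeq\diag(b)-\frac{bb^\top}{\1^\top b},
 \qquad b_i=v_i+\frac{v_i^2}{V+2-v_i}.
\]
\item[(ii)] Without any restriction on $V$,
\[
 \kappa\ge\max\Bigl\{0,\ \frac{V-3}{V(V+2)},\ c\,\frac{V-\frac12}{V^2}\Bigr\}.
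\]
\end{enumerate}
\end{theorem}

To state the converse, let $\kappa_*(\nu)$ be the infimum of $\liminf\kappa$
over all sequences of laws with $V\to\nu$.

\begin{theorem}[Optimality]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Every law has $\kappa\le1/V$, with equality when all weights agree.
\item[(ii)] $\kappa_*(\nu)\le1/(\nu+2)$ for every positive integer $\nu$.
\item[(iii)] $\kappa_*(\nu)\le c'(\nu-\frac12)_+/\nu^2$ for every $\nu>0$,
where $c'$ is an absolute constant.
\end{enumerate}
\end{theorem}

Together, the two theorems give
\[
 \kappa_*(\nu)=\frac1{\nu+2}\quad\text{for all integers }\nu>V_0,
 \qquad
 \kappa_*(\nu)\asymp\frac{(\nu-\frac12)_+}{\nu^2}\quad\text{for all }\nu>0.
\]
We do not compute $V_0$ or $c$, and we do not find the exact value of
$\kappa_*$ at the remaining points $\nu>\frac12$.
Theorem~\ref{thm:main}(i) does need a lower bound on $V$, since
$\kappa_*(1)\le4/15$ (Section~\ref{sec:sharpness}).

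Corrections to H\'ajek's approximation of the form $P_b$ are familiar in survey
sampling \citep{DT}, where they serve as approximations.
Entrywise asymptotic expansions are given by \citet{BLR}, and different
non-asymptotic matrix bounds by \citet{RS}.
An entrywise expansion does not suffice here, because the relative gain
$v_i/(V+2-v_i)$ can be arbitrarily small for a given $V$.

Our starting point is an algebraic decomposition of $D-\Sigma$ due to
\citet{CC}, recalled as Lemma~\ref{lem:decomposition}.
They control its remainder by a Schur-positivity computation.
We instead express each row of the remainder through four scalars and estimate
those directly.
The resulting proof does not use their positivity lemma, so it includes a
shorter proof of $\Sigma\succeq P_v$.

\subsection{Eigenvalues and effective resistance}

\begin{corollary}\label{cor:spectrum}
Label the coordinates so that $v_1\le\cdots\le v_d$, and let
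$\lambda_1\le\cdots\le\lambda_{d-1}$ be the nonzero eigenvalues of
$D^{-1/2}\Sigma D^{-1/2}$.
If $\theta\ge0$ is any of the lower bounds in Theorem~\ref{thm:main} that apply
to the law, then
\[
 \lambda_j\ge\frac1{1-\theta v_j},
 \qquad
 (\be_i-\be_j)^\top\Sigma^\dagger(\be_i-\be_j)
 \le\frac1{v_i}+\frac1{v_j}-2\theta\quad(i\ne j).
\]
\end{corollary}

The case $\theta=0$ is in \citet[Theorem~1.1 and Corollary~1.3]{CC}.
Likewise, \eqref{eq:kappa} and Theorem~\ref{thm:main} sharpen their
pseudoinverse bound, which \citet{BCC} apply to $m$-set bandits.

\subsection{Application: a smaller stretch on the hypersimplex}

Let $\Delta^=_{n,k}$ and $\Delta^\le_{n,k}$ be the sets of $x\in[0,1]^n$ with
$\sum_ix_i=k$ and $\sum_ix_i\le k$, respectively.
A correlated sampler uses one random seed to produce, for every input $x$, a set
$\mathsf A(x)\subseteq[n]$ with marginals $x$ and with cardinality
$\lfloor\sum_ix_i\rfloor$ or $\lceil\sum_ix_i\rceil$.
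Its stretch is the least $L$ such that
$\E|\mathsf A(x)\triangle\mathsf A(y)|\le L\|x-y\|_1$ for all $x,y$.

\citet{Chen} obtained stretch $O(\log n)$, and \citet{Naor} obtained
$O(\log k)$.
The sampler of \citet{AHM} takes the law \eqref{eq:law} with marginals $x$ and
visits the coordinates in a common uniformly random order.
It includes a coordinate when a common uniform variable falls below its
conditional inclusion probability.
Their analysis, completed by \citet[Corollaries~1.4 and~1.5]{CC}, gives stretch
$6$ on $\Delta^=_{n,k}$ and $12$ on $\Delta^\le_{n,k}$.

\begin{corollary}\label{cor:stretch}
For all $n$ and $k$, the same samplers have stretch at most $4+\sqrt2<5.42$ on
$\Delta^=_{n,k}$ and at most $7+2\sqrt2<9.83$ on $\Delta^\le_{n,k}$.
\end{corollary}

Of Theorem~\ref{thm:main}, this corollary needs only $\kappa\ge0$. Its gain
comes from a martingale estimate.
No constant below $2$ is possible, even for $k=1$ \citep{Bavarian}, and we leave
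the optimal constant open.

\subsection{Manuscript organization}

Section~\ref{sec:identities} collects facts about Toeplitz minors of elementary
symmetric polynomials, and Section~\ref{sec:scalar} turns them into scalar
inequalities.
Section~\ref{sec:rows} applies these to the rows of the remainder matrix.
Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in
Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:corollaries}.

\section{Identities for Toeplitz minors}\label{sec:identities}

An alphabet is a list $a=(a_1,\ldots,a_N)$ of positive numbers.
We write $a_{-i}$ and $a_{-ij}$ for deletion of letters, and $(x,a)$ for
insertion. Set $e_j=0$ unless $0\le j\le N$, and define
\[
 T_{r,j}(a)=\det\bigl(e_{j-i+l}(a)\bigr)_{i,l=1}^r,\qquad
 K_j=T_{2,j},\quad S_j=T_{3,j},\quad Q_j=T_{4,j},
\]
with $T_{0,j}=1$.
For $r\ge1$, this minor is the Schur polynomial of the rectangle with $j$ rows
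of length $r$ \citep[Chapter~I, \S3]{Macdonald}.
It is positive for $0\le j\le N$ and vanishes otherwise.
It also satisfies the reciprocity formula \citep[Lemma~2.2]{CC}
\begin{equation}\label{eq:reciprocity}
 T_{r,j}(a)=(a_1\cdots a_N)^r\,T_{r,N-j}(a_1^{-1},\ldots,a_N^{-1}).
\end{equation}

\subsection{Condensation and deletion sums}

The first two identities below are classical condensation relations.

\begin{lemma}
For $r\ge1$ and $a=(x,A)$,
\begin{align}
 T_{r,j}(a)T_{r,j}(A)-T_{r,j+1}(a)T_{r,j-1}(A)
  &=T_{r-1,j}(a)T_{r+1,j}(A),\label{eq:A}\\
 T_{r,j+1}(a)T_{r,j}(A)-T_{r,j}(a)T_{r,j+1}(A)
  &=x\,T_{r-1,j+1}(a)T_{r+1,j}(A),\label{eq:B}\\
 K_j(x,A)K_{j-1}(y,A)-K_j(y,A)K_{j-1}(x,A)
  &=(x-y)\,e_j(x,y,A)S_{j-1}(A).\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
In the matrix defining $T_{r+1,j}(A)$, add to every column but the first $x$
times the original preceding column.
The determinant is unchanged, and the altered columns are evaluated on $a$.
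The Desnanot--Jacobi identity for the new matrix is \eqref{eq:A}.
Applying \eqref{eq:A} to the inverted alphabets, at index $|A|-j$, and using
\eqref{eq:reciprocity} gives \eqref{eq:B}.

Both sides of \eqref{eq:W} have degree at most two in $y$.
They vanish at $y=x$, and they agree at $y=0$ by \eqref{eq:B} with $r=2$.
The coefficient of $y^2$ in $K_j(y,A)$ is $K_{j-1}(A)$, so their
$y^2$-coefficients agree by \eqref{eq:A} with $r=2$.
\end{proof}

\begin{lemma}\label{lem:sums}
For $-1\le j\le N-1$, with the right-hand sides evaluated on $a$,
\begin{gather*}
 \sum_ia_iK_j(a_{-i})=e_je_{j+1},\\
 \sum_ia_iS_j(a_{-i})=e_{j+1}K_j-e_{j-1}K_{j+1},\qquad
 \sum_ia_i^2S_j(a_{-i})=e_jK_{j+1}-e_{j+2}K_j .
\end{gather*}
\end{lemma}

\begin{proof}
Sum \eqref{eq:B} with $r=1$ and $x=a_i$ over $i$, using
$\sum_ie_j(a_{-i})=(N-j)e_j$. This gives the first formula, for every integer $j$.
The others are trivial for $j=-1$.
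For $j\ge0$, multiply \eqref{eq:A} and \eqref{eq:B} with $r=2$ by $x=a_i$, sum
over $i$, insert the first formula, and cancel $e_j$ and $e_{j+1}$, respectively.
\end{proof}

\subsection{Tur\'an ratios and total variance}

For $0\le j\le N$, let $p_i^{(j)}$ be the marginals of the rank-$j$ law on $a$,
and put
\[
 V_j(a)=\sum_ip_i^{(j)}\bigl(1-p_i^{(j)}\bigr),\qquad
 \tau_j(a)=\frac{e_{j-1}e_{j+1}}{K_j}.
\]
We have $p_i^{(j)}=a_ie_{j-1}(a_{-i})/e_j$ and $1-p_i^{(j)}=e_j(a_{-i})/e_j$.
By \eqref{eq:B} with $r=1$,
\begin{equation}\label{eq:increment}
 p_i^{(j+1)}-p_i^{(j)}=\frac{a_iK_j(a_{-i})}{e_je_{j+1}}\qquad(0\le j\le N-1).
\end{equation}
These increments form a probability vector.

\begin{lemma}\label{lem:turan}
$\tau_j(a)\le V_j(a)$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
Both sides vanish for $j\in\{0,N\}$.
Otherwise write $p=p^{(j)}$, $\pi=p-p^{(j-1)}$ and $\pi'=p^{(j+1)}-p$.
The formulas for the marginals show that
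\[
 (p_i+\pi_i')(1-p_i+\pi_i)=p_i(1-p_i)\frac{e_j^2}{e_{j-1}e_{j+1}}
 =p_i(1-p_i)\Bigl(1+\frac1{\tau_j}\Bigr).
\]
Summing over $i$,
\[
 \frac{V_j}{\tau_j}=1+\sum_ip_i(\pi_i-\pi_i')+\sum_i\pi_i\pi_i'.
\]
By \eqref{eq:W}, the ratio $K_j/K_{j-1}$ is nondecreasing in each letter, a
special case of the monotonicity of Schur ratios in \citet{KT}.
Hence \eqref{eq:increment} shows that the ratios $\pi_i/\pi_i'$ are ordered like
the $a_i$. So are the $p_i$.
Chebyshev's association inequality under $\pi'$ now gives
$\sum_ip_i\pi_i\ge\sum_ip_i\pi_i'$.
\end{proof}

\subsection{Minors of large variance}

\begin{lemma}\label{lem:local}
Consider a sequence of alphabets $a$ and indices $j$ for which
$\sigma^2\coloneqq\sum_ia_i/(1+a_i)^2\to\infty$ and $j-\sum_ia_i/(1+a_i)$ stays
bounded. For each fixed $r$,
\[
 T_{r,j}(a)=(1+o(1))\,(2\pi)^{-r/2}\,\sigma^{-r^2}
 \prod_{l=0}^{r-1}l!\ \prod_i(1+a_i)^r .
\]
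\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $Y-j$, where $Y$ is a sum of
independent Bernoulli variables with odds $a_i$.
Heine's formula for Toeplitz determinants reads
\[
 \frac{T_{r,j}(a)}{\prod_i(1+a_i)^r}
 =\frac1{r!\,(2\pi)^r}\int_{[-\pi,\pi]^r}
 \prod_{l<l'}|e^{\mathrm i\theta_l}-e^{\mathrm i\theta_{l'}}|^2
 \prod_l\varphi(\theta_l)\,d\theta .
\]
Substitute $\theta=x/\sigma$.
The central limit theorem gives $\varphi(x/\sigma)\to e^{-x^2/2}$, and
$|\varphi(\theta)|\le e^{-\sigma^2(1-\cos\theta)}$ supplies a Gaussian majorant.
The claim follows by dominated convergence from Mehta's integral
\[
 \int_{\mathbb R^r}\prod_{l<l'}(x_l-x_{l'})^2e^{-\|x\|^2/2}\,dx
 =(2\pi)^{r/2}\prod_{l=1}^rl!\,.\qedhere
\]
\end{proof}

\section{Scalar estimates}\label{sec:scalar}

Fix an alphabet $a$ with $N$ letters and an index $0\le k\le N-1$. Define
\begin{equation}\label{eq:scalars}
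 s=\tau_k,\qquad t=\tau_{k+1},\qquad
 \alpha=\frac{K_k^2K_{k+1}}{e_ke_{k+1}^2S_k},\qquad
 \beta=\frac{K_kK_{k+1}^2}{e_k^2e_{k+1}S_{k+1}},
\end{equation}
and abbreviate
\[
 u=1+s,\qquad u'=1+t,\qquad \eta=1+s-t,\qquad \zeta=1+t-s .
\]
These numbers do not change when all letters are multiplied by one constant.
Rescale the letters so that $e_k=e_{k+1}$, and measure every $r\times r$ minor
in units of $e_k^r$. With this \emph{normalization}, $e_k=e_{k+1}=1$ and
\begin{equation}\label{eq:normalized}
 e_{k-1}=\frac su,\quad e_{k+2}=\frac t{u'},\quad
 K_k=\frac1u,\quad K_{k+1}=\frac1{u'},\quad
 S_k=\frac1{u^2u'\alpha},\quad S_{k+1}=\frac1{uu'^2\beta}.
\end{equation}
In the same units, put
\[
 f_r=\alpha\beta(uu')^2\sum_ia_i^rQ_k(a_{-i})\quad(r=1,2,3),\qquad
 \Phi=\alpha-f_2,\qquad\Psi=\beta-f_2 .
\]
By \eqref{eq:reciprocity}, inverting the letters and replacing $k$ by $N-1-k$
interchanges
\[
 s\leftrightarrow t,\qquad\eta\leftrightarrow\zeta,\qquad
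 \alpha\leftrightarrow\beta,\qquad f_1\leftrightarrow f_3,\qquad
 \Phi\leftrightarrow\Psi .
\]
We call this symmetry \emph{duality}.

\begin{lemma}\label{lem:moments}
We have $0<\eta,\zeta<2$, $f_2^2\le f_1f_3$, and
\begin{gather}
 1+t-s^2\le1/\alpha\le1+t,\qquad 1+s-t^2\le1/\beta\le1+s,\label{eq:box}\\
 f_2=\zeta\alpha+\eta\beta-1,\qquad
 uf_1=u\zeta\beta+u+1-\bigl((u+1)u'-s^2\bigr)\alpha,\label{eq:f}\\
 uf_1+(2u-\eta)f_2+u'f_3=3,\label{eq:J1}\\
 (4u-\eta^2)\alpha=2u+\eta+\zeta uf_2-\eta uf_1 .\label{eq:J2}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $f_2^2\le f_1f_3$ is Cauchy--Schwarz.
Taking $r=2$ and $x=0$ in \eqref{eq:A} gives
\begin{equation}\label{eq:Kminus}
 K_{k-1}=\frac{u'-1/\alpha}{u^2}.
\end{equation}
Since $0\le K_{k-1}=e_{k-1}^2-e_{k-2}\le s^2/u^2$, this yields the bounds on
$\alpha$. Those on $\beta$ are dual.

Let $M_{r,j}=\sum_ia_i^rS_j(a_{-i})$.
Lemma~\ref{lem:sums}, \eqref{eq:normalized}, \eqref{eq:Kminus} and
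$e_{k-2}=e_{k-1}^2-K_{k-1}$ give
\begin{equation}\label{eq:M}
\begin{aligned}
 M_{1,k}&=\frac\zeta{uu'},&\qquad
 M_{1,k-1}&=\frac{(u+1)(u'-1/\alpha)-s^2}{u^3},\\
 M_{2,k}&=\frac\eta{uu'},&
 M_{2,k-1}&=\frac{1/\alpha-\zeta}{u^2}.
\end{aligned}
\end{equation}
Thus $\eta$ and $\zeta$ are positive, and their sum is $2$.
Identity \eqref{eq:A} with $r=3$ reads
\[
 K_kQ_k(a_{-i})=S_kS_k(a_{-i})-S_{k+1}S_{k-1}(a_{-i}).
\]
Multiplying by $a_i^r$ and summing, we get
$f_r=\beta uu'M_{r,k}-\alpha u^2M_{r,k-1}$, which is \eqref{eq:f}.
The dual of the formula for $f_1$ is
$u'f_3=u'\eta\alpha+u'+1-((u'+1)u-t^2)\beta$.
Now \eqref{eq:J1} and \eqref{eq:J2} follow by substitution, using
$2u-\eta=1+s+t$, the identities
\[
 (u+1)u'-s^2=u'\eta+(1+s+t)\zeta=u(4-\eta)-\eta,
\]
and the dual of the first one.
\end{proof}

\begin{lemma}\label{lem:positive}
The following implications hold, as do their duals:
\begin{align}
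 3s+5t\ge3&\ \Longrightarrow\ \Phi\ge\tfrac1{12}(3s+5t-3)f_2,\label{eq:large}\\
 3s+5t\le3.05&\ \Longrightarrow\ \Phi\ge s/150 .\label{eq:small}
\end{align}
Consequently $\Phi,\Psi\ge0$, and
\begin{equation}\label{eq:f2}
 f_2\le\frac3{2+s+t}\min\{\alpha,\beta\}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:J2} by $3$, and rewrite the term $3(2u+\eta)$ by means of
\eqref{eq:J1}. As $u-\eta=t$, we obtain
\[
 3(4u-\eta^2)\alpha
 =2utf_1+(2u+\eta)u'f_3+(4u^2-\eta^2+3\zeta u)f_2 .
\]
From $t<u$ and $\eta<2$ we have $2uu'\ge t(2u+\eta)$.
By the arithmetic--geometric mean inequality and $f_2^2\le f_1f_3$, the first
two terms on the right therefore sum to at least $2t(2u+\eta)f_2$.
Subtracting $3(4u-\eta^2)f_2$ from both sides leaves
\[
 3(4u-\eta^2)\Phi\ge u(8u-6-5\eta)f_2=u(3s+5t-3)f_2 .
\]
Since $0<4u-\eta^2\le4u$, this proves \eqref{eq:large}.

Suppose next that $3s+5t\le3.05$, so $t\le0.61$ and $s\le1.02$.
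By \eqref{eq:f} and \eqref{eq:box},
\begin{equation}\label{eq:Phi}
 \Phi=1-\eta\beta-(t-s)\alpha\ge\frac{t(1-t)}{1+s-t^2}-(t-s)\alpha .
\end{equation}
If $t\le s$, the bound $\alpha\ge1/(1+t)$ gives $\Phi\ge s/6$.
If $t\ge s$, the bound $\alpha\le1/(1+t-s^2)$ gives
\[
 \Phi\ge\frac{s(1-t-t^2)+s^2(1-t+t^2)}{(1+s-t^2)(1+t-s^2)}
 \ge\frac{0.0179\,s}{1.61^2}\ge\frac s{150}.
\]
This proves \eqref{eq:small}, and the two ranges cover all $(s,t)$.

Finally, $\Phi\ge0$ and \eqref{eq:large} imply $12\alpha\ge(9+3s+5t)f_2$ in all
cases. Because $\zeta>0$, we have $9+3s+5t\ge4(2+s+t)$.
Together with its dual, this is \eqref{eq:f2}.
\end{proof}

The next lemma is the source of the threshold $V=\frac12$.
Here and below, the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:degenerate}
If $s,t\le5$, then $s=O(\Phi)$ and $1+s-\eta^2\beta\le\frac12+O(\Phi)$.
\end{lemma}

\begin{proof}
Both claims are immediate when $\Phi$ is bounded below by a positive absolute
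constant.
This happens if $3s+5t\ge3.05$, by \eqref{eq:large} and
$\Phi+f_2=\alpha\ge\frac16$.
In the opposite case \eqref{eq:small} gives $s=O(\Phi)$, and we may also assume
$s\le\frac12$.

We now have $t\le0.61$, $\eta\ge0.39$ and $\alpha,\beta=O(1)$.
Using in turn \eqref{eq:box}, the equality in \eqref{eq:Phi}, \eqref{eq:f} and
\eqref{eq:J1}, we find that, up to additive errors $O(\Phi)$,
\[
 \alpha=\frac1{1+t},\quad\beta=\frac1{1-t^2},\quad
 f_2=\frac1{1+t},\quad f_1=\frac1{1-t},\quad f_3=\frac{1-2t}{1-t^2}.
\]
Hence
\[
 0\le f_1f_3-f_2^2=\frac{t(1-3t)}{(1-t^2)^2}+O(\Phi),
\]
which forces $t\le\frac13+O(\Phi)$.
It follows that $1+s-\eta^2\beta=2t/(1+t)+O(\Phi)\le\frac12+O(\Phi)$.
\end{proof}

\section{Rows of the remainder matrix}\label{sec:rows}

Return to the law \eqref{eq:law}, and let $C=D-\Sigma$.
This matrix has zero diagonal, and its other entries are
$c_{ij}=w_iw_jK_{m-1}(w_{-ij})/e_m(w)^2$.

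\begin{lemma}[Cesari and Colomboni]\label{lem:decomposition}
With minors evaluated on $w$ unless another alphabet is shown, put
\[
 g_i=\frac{w_iK_{m-1}(w_{-i})}{e_m\sqrt{K_{m-1}}},\qquad
 g_i'=\frac{w_i^2S_{m-1}(w_{-i})}{\sqrt{e_mK_{m-1}S_m}} .
\]
Then $C=gg^\top-g'g'^\top-R$, where, for $a=w_{-i}$ and $j\ne i$,
\begin{equation}\label{eq:R}
 R_{ij}=-\frac{w_i^2w_j^2Q_{m-1}(w_{-ij})}{e_mS_m},\qquad
 R_{ii}=\frac{w_i^2\bigl(K_{m-1}(a)S_m(a)+w_iS_{m-1}(a)K_m(a)\bigr)}{e_m^2S_m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:adjacent}
 K_{m-1}(a)S_m(w)=K_{m-1}(w)S_m(a)+w_iK_m(w)S_{m-1}(a).
\end{equation}
\end{lemma}

For $m\ge2$, these are the off-diagonal formula, the diagonal formula and the
first adjacent-minor identity in the proof of \citet[Lemma~4.2]{CC}.
We have conjugated their remainder by $\diag(w)/(e_m\sqrt{K_{m-1}})$, and their
$\mathcal S_{j+1}$ is our $S_j$.
For $m=1$, we have $K_0=S_0=Q_0=1$, while $K_1=h_2$ and $S_1=h_3$ are complete
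symmetric polynomials. The formulas then follow from
$h_j(w)=h_j(a)+w_ih_{j-1}(w)$.

When we study row $i$, the symbols of Section~\ref{sec:scalar} refer to
$a=w_{-i}$ and $k=m-1$, and we write $p=p_i$, $q=q_i$. Define
\[
 \omega=\frac{q\alpha}{q\alpha+p\beta},\qquad
 \rho_i=\frac{f_2}{q\alpha+p\beta},\qquad
 W_i=\omega(s+q)+(1-\omega)(t+p).
\]
Lemma~\ref{lem:positive} gives
\begin{equation}\label{eq:rho}
 0\le\rho_i\le\min\Bigl\{1,\frac3{2+s+t}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:row}
For every $i$,
\[
 R_{ii}=\frac{v_i^2}{W_i-(1-\rho_i)v_i}>0,\qquad
 \sum_{j\ne i}|R_{ij}|=\rho_iR_{ii}.
\]
In particular, $R\succeq\diag\bigl((1-\rho_i)R_{ii}\bigr)\succeq0$.
\end{lemma}

\begin{proof}
Rescaling $w$ does not affect $R$, so we may use the normalization of
Section~\ref{sec:scalar}.
Then $x\coloneqq w_i=p/q$ and $e_m(w)=1+x$.
Expanding $e_j(w)=e_j(a)+xe_{j-1}(a)$ and using \eqref{eq:Kminus},
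\begin{align*}
 u^2K_{m-1}(w)&=u+xs+x(1+x)(u'-1/\alpha),\\
 uu'K_m(w)&=u+x(1+s+t)+x^2u'.
\end{align*}
Put $\Gamma=q^3\alpha\beta(uu')^2S_m(w)>0$.
By \eqref{eq:adjacent} and \eqref{eq:f},
\begin{align*}
 \Gamma&=q^3\alpha u^2K_{m-1}(w)+q^3x\beta uu'K_m(w)\\
 &=q\alpha(s+q+p\zeta-pq)-pq+p\beta(t+p+q\eta-pq)\\
 &=(q\alpha+p\beta)\bigl(W_i-(1-\rho_i)v_i\bigr).
\end{align*}
Substituting \eqref{eq:normalized} into \eqref{eq:R} gives
$R_{ii}=v_i^2(q\alpha+p\beta)/\Gamma$ and
$\sum_{j\ne i}|R_{ij}|=v_i^2f_2/\Gamma$.
The last assertion holds because $R-\diag((1-\rho_i)R_{ii})$ is a graph
Laplacian.
\end{proof}

\begin{lemma}\label{lem:upperV}
For every alphabet $a$ and $0\le k\le N-1$,
\[
 V_{k+1}(a)\le1+s-\eta^2\beta\le2t,\qquad V_k(a)\le1+t-\zeta^2\alpha\le2s .
\]
\end{lemma}

\begin{proof}
By duality it suffices to prove the first chain.
Its second inequality follows from $\beta\ge1/u$ and $\eta=u-t$.
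If $k+1=N$, then $t=0$ and $\beta=1/u$, and all three terms vanish.
Otherwise apply Lemma~\ref{lem:decomposition} to the rank-$(k+1)$ law on $a$.
Since $R\succeq0$,
\[
 V_{k+1}(a)=\1^\top C\1\le(\1^\top g)^2-(\1^\top g')^2 .
\]
Lemma~\ref{lem:sums} and \eqref{eq:M} give $(\1^\top g)^2=u$ and
$(\1^\top g')^2=\eta^2\beta$.
\end{proof}

It remains to compare $W_i$ with $V$.
Given $X_i=1$ or $X_i=0$, the other coordinates follow the law on $w_{-i}$ of
rank $m-1$ or $m$, respectively.
Denote their marginals by $p_j^-$ and $p_j^+$, and their total variances by
$V^-$ and $V^+$. Put
\[
 \pi_j=p_j^+-p_j^-,\qquad
 \gamma=\sum_{j\ne i}\pi_j\frac{p_j^++p_j^-}2\in[0,1].
\]
The law of total variance and the definition of $\gamma$ give
\begin{equation}\label{eq:total}
 V=pV^-+qV^++v_i\bigl(1+\|\pi\|_2^2\bigr),\qquad V^+-V^-=1-2\gamma .
\end{equation}

\begin{lemma}\label{lem:slack}
For every $i$, we have $s,t\le V+1$, $\ s+t\ge2V-4$, and
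\begin{equation}\label{eq:slack}
 V+2-W_i\ge v_i+2\omega(1-q\gamma)+2(1-\omega)\bigl(1-p(1-\gamma)\bigr)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:turan} and \eqref{eq:total} imply
\[
 s\le V^-\le V-v_i-q(1-2\gamma),\qquad t\le V^+\le V-v_i+p(1-2\gamma).
\]
This proves $s,t\le V+1$.
It also gives $s+q\le V-v_i+2q\gamma$ and $t+p\le V-v_i+2p(1-\gamma)$, whose
weighted average is \eqref{eq:slack}.
Finally, \eqref{eq:total}, Lemma~\ref{lem:upperV} and $|s-t|<1$ give
\[
 V\le p(1+t)+q(1+s)+\tfrac12\le\tfrac12(s+t)+2 .\qedhere
\]
\end{proof}

\section{The second-order bound and its sharpness}\label{sec:proof}

\begin{lemma}\label{lem:equivalence}
Let $0\le\theta<1/\max_iv_i$, and put $b_i=v_i/(1-\theta v_i)$ and
$\Lambda_\theta=\diag(b-v)$. The following statements are equivalent:
\[
 \kappa\ge\theta;\qquad\Sigma\succeq P_b;\qquad
 C+\Lambda_\theta\text{ has at most one positive eigenvalue.}
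\]
All three hold if $R\succeq\Lambda_\theta$.
\end{lemma}

\begin{proof}
The matrices $\Sigma$ and $P_b$ annihilate $\1$ and are positive definite on
$\1^\perp$. For $y\in\1^\perp$, we have $P_b\diag(b)^{-1}y=y$, so
$y^\top P_b^\dagger y=\sum_iy_i^2(1/v_i-\theta)$.
The first equivalence follows because inversion reverses order.

The second statement says that $M\coloneqq C+\Lambda_\theta$ satisfies
$M\preceq bb^\top/\1^\top b$, which implies the third.
Conversely, suppose $M$ has at most one positive eigenvalue.
Since $M\1=b$ and $\1^\top M\1>0$, the reversed Cauchy--Schwarz inequality gives
$(z^\top Mz)(\1^\top b)\le(b^\top z)^2$ for all $z$.

If $R\succeq\Lambda_\theta$, then $M\preceq gg^\top$ by
Lemma~\ref{lem:decomposition}.
\end{proof}

\subsection{Arbitrary total variance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Set $\theta_i=(1-\rho_i)/W_i\ge0$.
Lemma~\ref{lem:row} shows that $\theta_iv_i<1$ and
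$(1-\rho_i)R_{ii}=\theta_iv_i^2/(1-\theta_iv_i)$.
Hence $R\succeq\Lambda_\theta$ for $\theta=\min_i\theta_i$.
By Lemmas~\ref{lem:equivalence} and~\ref{lem:slack},
\begin{equation}\label{eq:basic}
 \kappa\ge\min_i\frac{1-\rho_i}{V+2}\ge0 .
\end{equation}
For $V\ge3$, \eqref{eq:rho} and Lemma~\ref{lem:slack} give
$\rho_i\le3/(2V-2)\le3/V$.
This proves the second bound of the theorem, and also the third when $V\ge4$.

Now let $V\le4$ and fix $i$, so that $s,t\le5$.
Put $\Delta=q\Phi+p\Psi$. As $f_2\le3$ by \eqref{eq:J1},
\[
 1-\rho_i=\frac\Delta{\Delta+f_2}\ge\frac\Delta{\Delta+3}.
\]
In view of \eqref{eq:basic}, it suffices to show that $V\le\frac12+O(\Delta)$.
Passing to the complement of $\mathsf S$ interchanges $p$ and $q$ and acts by
duality on the other quantities.
So we may assume $p\le\frac12$, and then $\Phi\le2\Delta$.
Lemma~\ref{lem:degenerate}, its dual and Lemma~\ref{lem:upperV} give
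\[
 V^-\le2s=O(\Delta),\qquad V^+\le\tfrac12+O(\Delta),\qquad V^+\le2t=O(\Psi).
\]
By \eqref{eq:total}, $V\le2pq+V^++O(\Delta)$. There are three cases.
\begin{itemize}
\item If $p\ge\frac18$, then $V^+=O(\Psi)=O(\Delta)$, while $2pq\le\frac12$.
\item If $V^+\ge\frac14$, then $\Psi$ is bounded below, so $p=O(\Delta)$ and
$V\le V^++O(\Delta)$.
\item Otherwise $2pq+V^+\le\frac12$.
\end{itemize}
Each case yields $V\le\frac12+O(\Delta)$.
\end{proof}

\subsection{Large total variance}

To reach the constant $2$, we replace the row-by-row estimate \eqref{eq:basic}
by a global one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take any sequence of laws with $V\to\infty$.
By Lemma~\ref{lem:equivalence}, it suffices to show that eventually
$R\succeq\Lambda_\theta$ for $\theta=1/(V+2)$.
All $o(1)$ terms below are uniform in the coordinates.

\medskip\noindent\emph{Step 1: asymptotics of the minors.}
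Rescale $w$ so that $\sum_iw_i/(1+w_i)=m$.
We have $p_i/q_i=w_ie_{m-1}(w_{-i})/e_m(w_{-i})$.
By \eqref{eq:A} and \eqref{eq:B} with $r=1$, the factor multiplying $w_i$ lies
in the interval
\[
 J=\Bigl[\frac{e_{m-1}(w)}{e_m(w)},\ \frac{e_m(w)}{e_{m+1}(w)}\Bigr].
\]
Because $\sum_ip_i=m$, this interval contains $1$.
The ratio of its endpoints is $1+1/\tau_m(w)$.
Lemmas~\ref{lem:moments} and~\ref{lem:upperV}, applied to $w$, give
$\tau_m(w)\ge\tau_{m-1}(w)-1\ge V-2$. Consequently
\[
 \frac{p_i}{q_i}=(1+o(1))w_i,\qquad
 \frac{w_i}{(1+w_i)^2}=(1+o(1))v_i,\qquad
 \sum_i\frac{w_i}{(1+w_i)^2}=(1+o(1))V .
\]
Lemma~\ref{lem:local} thus applies to $w$ with at most two letters deleted, at
every index within distance two of $m$.
Its products $\prod_{l<r}l!$ equal $1,1,2,12$ for $r=1,2,3,4$.
Inserting it into \eqref{eq:R}, \eqref{eq:scalars}, \eqref{eq:increment} and the
formulas for the marginals, we obtain, for $j\ne i$,
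\begin{gather}
 |R_{ij}|=(6+o(1))\frac{v_i^2v_j^2}{V^3},\label{eq:offdiag}\\
 \alpha,\beta=\tfrac12+o(1),\qquad\pi_j=(1+o(1))\frac{v_j}V,\qquad
 \frac{p_j^\pm}{p_j},\ \frac{1-p_j^\pm}{q_j}=1+o(1).\notag
\end{gather}

\medskip\noindent\emph{Step 2: the diagonal.}
Define
\[
 \bar p=\frac1V\sum_jv_jp_j,\qquad\bar q=1-\bar p,\qquad
 \xi_i=3v_i+2q_i\bar q+2p_i\bar p .
\]
Step~1 gives $\omega=(1+o(1))q$ and $1-\omega=(1+o(1))p$.
All summands in \eqref{eq:slack} are nonnegative, so
\begin{align*}
 V+2-W_i&\ge(1-o(1))\bigl(v_i+2q(1-q\gamma)+2p(1-p(1-\gamma))\bigr)\\
 &=(1-o(1))\bigl(3v_i+2q(1-\gamma)+2p\gamma\bigr).
\end{align*}
Step~1 also gives $\gamma=(1+o(1))(\bar p-v_ip/V)$ and
$1-\gamma=(1+o(1))(\bar q-v_iq/V)$.
Since $v_i/V=o(\xi_i)$, it follows that $V+2-W_i\ge(1-o(1))\xi_i$.
Moreover, $\rho_i=o(1)$ by \eqref{eq:rho} and Lemma~\ref{lem:slack}.
Using Lemma~\ref{lem:row} and $W_i\le V+2$,
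\begin{equation}\label{eq:diag}
 (R-\Lambda_\theta)_{ii}
 =\frac{v_i^2\,(V+2-W_i-\rho_iv_i)}{(W_i-(1-\rho_i)v_i)(V+2-v_i)}
 \ge(1-o(1))\frac{v_i^2\xi_i}{V^2}.
\end{equation}

\medskip\noindent\emph{Step 3: absorbing the off-diagonal entries.}
We have $v_i/\xi_i=\phi(p_i)$, where
\[
 \phi(x)=\Bigl(3+\frac{2\bar q}x+\frac{2\bar p}{1-x}\Bigr)^{-1}.
\]
Up to a constant factor, $\phi$ is the harmonic mean of three positive affine
functions on $(0,1)$, so it is concave. Jensen's inequality gives
\[
 \frac1V\sum_i\frac{v_i^2}{\xi_i}\le\phi(\bar p)
 =\Bigl(3+\frac{2\bar q}{\bar p}+\frac{2\bar p}{\bar q}\Bigr)^{-1}\le\frac17 .
\]
For any $z\in\mathbb R^d$, \eqref{eq:offdiag} and Cauchy--Schwarz now show that
\[
 \sum_{i\ne j}|R_{ij}z_iz_j|
 \le\frac{6+o(1)}{V^3}\Bigl(\sum_iv_i^2|z_i|\Bigr)^2
 \le\Bigl(\frac67+o(1)\Bigr)\sum_i\frac{v_i^2\xi_i}{V^2}z_i^2 .
\]
Comparison with \eqref{eq:diag} proves that $R\succeq\Lambda_\theta$ eventually.
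\end{proof}

\subsection{Sharpness}\label{sec:sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The range of $\Sigma$ is $\1^\perp$, so
\[
 \kappa V=\kappa\tr\Sigma\le\tr\bigl((D^{-1}-\Sigma^\dagger)\Sigma\bigr)
 =d-(d-1)=1 .
\]
For equal weights, $\Sigma$ acts on $\1^\perp$ as the scalar $V/(d-1)$, and
$v_i=V/d$. Hence $\kappa=1/V$.

For the other parts, we pad a fixed base law $(w,m)$.
Adjoin $L\ge2$ light letters $\varepsilon$ and $L$ heavy letters
$1/\varepsilon$, and raise the rank to $m+L$.
As $\varepsilon\downarrow0$, the new coordinates become deterministic and the
old ones recover the base law. For any law,
\[
 \frac{c_{ij}}{v_iv_j}
 =\frac{e_m(w)^2K_{m-1}(w_{-ij})}
 {e_{m-1}(w_{-i})e_m(w_{-i})e_{m-1}(w_{-j})e_m(w_{-j})}.
\]
Taking leading terms in $\varepsilon$, we see that this ratio converges, for
pairs of new coordinates, to the entries of
\[
 G=\begin{pmatrix}
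 K_{m-1}/e_{m-1}^2&K_m/(e_{m-1}e_{m+1})\\
 K_m/(e_{m-1}e_{m+1})&K_{m+1}/e_{m+1}^2
 \end{pmatrix}.
\]
Here $G$ is evaluated on the base law, with index $1$ for light letters and
index $2$ for heavy ones.

(ii) If $i$ and $j$ are light, then $\be_i-\be_j$ is an eigenvector of $\Sigma$
with eigenvalue $v_i+c_{ij}$. Therefore
\[
 \kappa\le\frac1{v_i}-\frac1{v_i+c_{ij}}\le\frac{c_{ij}}{v_iv_j}
 \longrightarrow G_{11}.
\]
Choose as base the uniform law of rank $N-\nu$ on $N$ letters.
It has $V=\nu(N-\nu)/N$ and
\[
 G_{11}=\frac{N+1}{(N-\nu)(\nu+2)}.
\]
Let $N\to\infty$.

(iii) We first show that every base law satisfies
\begin{equation}\label{eq:padding}
 \kappa_*(V)\le\frac{\1^\top G^{-1}\1-V}{\|v\|_2^2}.
\end{equation}
Let $0\le\theta<\kappa_*(V)$, or let $\theta=0$.
For each $L$ and all small $\varepsilon$, the padded law has $\kappa\ge\theta$.
Part~(i) gives $\theta v_i\le\frac12$, so Lemma~\ref{lem:equivalence} applies.
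As $\Lambda_\theta\succeq\theta D^2$, the form $C+\theta D^2$ has at most one
positive eigenvalue.

Restrict this form to three vectors: the average of $\be_i/v_i$ over the light
coordinates, the same average over the heavy coordinates, and the indicator of
the base coordinates.
Let $\varepsilon\downarrow0$ and then $L\to\infty$.
Since $C\1=v$, the Gram matrix converges to
\[
 \begin{pmatrix}G&\1\\ \1^\top&V+\theta\|v\|_2^2\end{pmatrix}.
\]
By \eqref{eq:A}, $K_m^2-K_{m-1}K_{m+1}=e_mS_m>0$, so $\det G<0$.
Thus $G$ already has a positive eigenvalue, and its Schur complement must be
nonpositive. This proves \eqref{eq:padding}.

Take a base law with $m=1$ and $e_1(w)=1$.
Then $V=2e_2$, $G_{11}=1$, $G_{12}=(1-e_2)/e_2$ and $G_{22}=1-e_3/e_2^2$, so
\[
 \1^\top G^{-1}\1-V=\frac{e_3(1-2e_2)}{1-2e_2+e_3}\le e_3 .
\]
Two letters give $e_3=0$ and realize every $V\in(0,\frac12]$.
Hence $\kappa_*=0$ on this interval.
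Next, take $w=(\frac{1-x}2,\frac{1-x}2,x)$ with $0<x\le\frac13$.
Then $V=\frac12+x-\frac32x^2$ ranges over $(\frac12,\frac23]$, while
\[
 e_3\le\frac x4\le\frac12\Bigl(V-\frac12\Bigr),\qquad
 \|v\|_2^2\ge\frac8{81}.
\]
So \eqref{eq:padding} proves the claim for $\nu\le\frac23$.
For larger $\nu$, it follows from part~(i), since by continuity every positive
value of $V$ occurs.
\end{proof}

The uniform law with $d=4$ and $m=2$ has $V=1$, $\|v\|_2^2=\frac14$,
$G_{11}=G_{22}=\frac58$ and $G_{12}=\frac54$.
For this base law, \eqref{eq:padding} gives $\kappa_*(1)\le\frac4{15}<\frac13$.

\section{Proofs of the corollaries}\label{sec:corollaries}

\subsection{Eigenvalues and effective resistance}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
We have $\theta v_i\le v_i/V\le\frac12$.
By \eqref{eq:equivalence}, $D^{-1/2}\Sigma D^{-1/2}$ dominates
$\diag(1/(1-\theta v_i))$ minus a matrix of rank one.
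Weyl's inequalities give the eigenvalue bound.
The resistance bound is \eqref{eq:kappa} for $y=(\be_i-\be_j)/\sqrt2$.
\end{proof}

\subsection{Correlated sampling}

The exact sampler is deterministic for $k\in\{0,n\}$, so assume $0<k<n$.
Let $x$ be in the relative interior of $\Delta^=_{n,k}$, and use the notation of
the introduction for the law with marginals $x$.
Let $i_\ell$ be the $\ell$th coordinate visited.
Let $\Sigma_\ell$ be the covariance of $X$ given the first $\ell-1$ visited
coordinates and their values. Define the seminorm
\[
 \mathcal D(h)=\E\sum_{\ell=1}^n\bigl|(\Sigma_\ell h)_{i_\ell}\bigr|,
\]
which vanishes on constant vectors.

We use the reduction of \citet[Lemmas~6 and~7]{AHM}: if
$\mathcal D(h)\le\frac L2\|\Sigma h\|_1$ for all interior $x$ and all $h$, then
the sampler has stretch at most $L$ on the relative interior.
They state it for $L=6$, but their argument works for any $L$.
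Indeed, adding $\varepsilon h$ to the log-weights moves $x$ by
$\varepsilon\Sigma h+o(\varepsilon)$.
The two runs then disagree with probability
$\varepsilon\mathcal D(h)+o(\varepsilon)$.
After the first disagreement their remaining ranks differ by one, so
\eqref{eq:increment} keeps the continuations nested outside an event of
conditional probability $O(\varepsilon)$.
Thus the expected symmetric difference is
$2\varepsilon\mathcal D(h)+o(\varepsilon)$, and one integrates along segments.

\begin{lemma}\label{lem:martingale}
For every $j$ and $h$, we have $\mathcal D(\be_j)\le2v_j$ and
$\mathcal D(h)^2\le V\,h^\top\Sigma h$.
\end{lemma}

\begin{proof}
Write $\delta_\ell=(\Sigma_\ell)_{i_\ell i_\ell}$.
For a fixed order, the law of total variance gives $\E\delta_\ell\le v_{i_\ell}$.
Each $\Sigma_\ell$ is a Laplacian, so
$\|\Sigma_\ell\be_j\|_1=2(\Sigma_\ell)_{jj}$.
Given the past, $i_\ell$ is uniform among the unvisited coordinates. Hence
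\[
 \mathcal D(\be_j)=2\,\E\sum_{\ell:\,i_\ell=j}\delta_\ell\le2v_j .
\]
For a fixed order, the $\ell$th increment of the Doob martingale of $h^\top X$
has conditional variance $(\Sigma_\ell h)_{i_\ell}^2/\delta_\ell$, read as zero
when $\delta_\ell=0$.
The expectations of these variances sum to $h^\top\Sigma h$.
Cauchy--Schwarz and $\E\sum_\ell\delta_\ell\le V$ complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stretch}]
Fix $i\ne j$.
As in the proof of \citet[Theorem~11]{AHM}, write a solution of
$\Sigma h=\be_i-\be_j$ as $h=y+z$, where $y=\be_i/v_i-\be_j/v_j$.
Lemma~\ref{lem:martingale} gives $\mathcal D(y)\le4$.

Let $M$ be the restriction of $D^{-1/2}\Sigma D^{-1/2}-I$ to the orthogonal
complement of $D^{1/2}\1$.
We have $M\succeq0$ because $\kappa\ge0$, and $M\preceq I$ because $\Sigma$ is a
Laplacian.
The vector $\hat y=D^{1/2}y$ lies in this subspace, and we may take
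$D^{1/2}z=-M(I+M)^{-1}\hat y$. Therefore
\[
 z^\top\Sigma z=\hat y^\top M^2(I+M)^{-1}\hat y
 \le\tfrac12\,\hat y^\top M\hat y=\frac{c_{ij}}{v_iv_j}\le\frac2V .
\]
The last step tests $C\preceq vv^\top/V$ on $\be_i/v_i+\be_j/v_j$.
Lemma~\ref{lem:martingale} now gives $\mathcal D(z)\le\sqrt2$, so
$\mathcal D(h)\le L\coloneqq4+\sqrt2$.

For arbitrary $h$, the vector $\Sigma h$ is a nonnegative combination of
differences $\be_i-\be_j$ with total weight $\frac12\|\Sigma h\|_1$.
Thus $\mathcal D(h)\le\frac L2\|\Sigma h\|_1$, and the stretch is at most $L$ on
the relative interior.
The version of the sampler in \citet[Corollary~1.4]{CC} has finite stretch on
the closed hypersimplex, so the bound extends to the boundary by continuity.

For $x\in\Delta^\le_{n,k}$, the sampler of \citet[Corollary~1.5]{CC} acts as
follows, apart from a null event.
It appends the $k$ dummy coordinates $\min\{1,(k-\|x\|_1-l+1)_+\}$, $l\in[k]$,
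applies the exact sampler, and discards the dummies.
Given inputs $x$ and $x'$, put
$\delta=\bigl|\|x\|_1-\|x'\|_1\bigr|\le\|x-x'\|_1$.
The extended inputs are at distance $\|x-x'\|_1+\delta$.
Since marginals are preserved, the dummies account for at least $\delta$ of the
expected symmetric difference. What remains is at most
\[
 L\bigl(\|x-x'\|_1+\delta\bigr)-\delta\le(2L-1)\|x-x'\|_1
 =(7+2\sqrt2)\|x-x'\|_1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anari et~al.(2026)]{AHM}
N.~Anari, A.~Haqi, and E.~Ma.
On rounding on the hypersimplex. arXiv:2606.00996, version~2, 2026.

\bibitem[Bacchiocchi et~al.(2026)]{BCC}
F.~Bacchiocchi, T.~Cesari, and R.~Colomboni.
An efficient minimax-optimal algorithm for adversarial $m$-set bandits.
arXiv:2608.12231, 2026.

\bibitem[Bavarian et~al.(2020)]{Bavarian}
M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest, and M.~Sudan.
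Optimality of correlated sampling strategies.
\emph{Theory of Computing}, 16, 2020.

\bibitem[Boistard et~al.(2012)]{BLR}
H.~Boistard, H.~P. Lopuha\"a, and A.~Ruiz-Gazen.
Approximation of rejective sampling inclusion probabilities and application to
high order correlations.
\emph{Electronic Journal of Statistics}, 6:1967--1983, 2012.

\bibitem[Cesari and Colomboni(2026)]{CC}
T.~Cesari and R.~Colomboni.
Sharp normalized covariance bounds and constant-stretch correlated sampling on
the hypersimplex. arXiv:2607.13990, 2026.
Numbered references are to the revised version bearing this title.

\bibitem[Chen et~al.(2017)]{Chen}
S.~Chen, D.~Di~Castro, Z.~Karnin, L.~Lewin-Eytan, J.~Naor, and R.~Schwartz.
Correlated rounding of multiple uniform matroids and multi-label classification.
In \emph{ICALP}, 2017.

\bibitem[Deville and Till\'e(2005)]{DT}
J.-C. Deville and Y.~Till\'e.
Variance approximation under balanced sampling.
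\emph{Journal of Statistical Planning and Inference}, 128:569--591, 2005.

\bibitem[H\'ajek(1964)]{Hajek}
J.~H\'ajek.
Asymptotic theory of rejective sampling with varying probabilities from a finite
population. \emph{Annals of Mathematical Statistics}, 35:1491--1523, 1964.

\bibitem[Khare and Tao(2021)]{KT}
A.~Khare and T.~Tao.
On the sign patterns of entrywise positivity preservers in fixed dimension.
\emph{American Journal of Mathematics}, 143:1863--1929, 2021.

\bibitem[Macdonald(1995)]{Macdonald}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[Naor et~al.(2026)]{Naor}
J.~Naor, N.~Raju, A.~Shetty, A.~Srinivasan, R.~Valieva, and D.~Wajc.
Dimension-free correlated sampling for the hypersimplex. In \emph{ITCS}, 2026.

\bibitem[Ruetz and Schnass(2022)]{RS}
S.~Ruetz and K.~Schnass.
Non-asymptotic bounds for inclusion probabilities in rejective sampling.
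Preprint, 2022.

\end{thebibliography}
\end{document}
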